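\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Pmic}{\mathrm{P}_{\mathrm{mic}}}
\newcommand{\Pcan}{\mathrm{P}_{\mathrm{can}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eee}{\mathrm{e}}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Ensemble equivalence for dense graphs with few triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the microcanonical and the canonical ensemble of dense graphs under a constraint on the triangle density, alone or together with the edge density. For triangles alone we show that ensemble equivalence breaks on exactly one interval, approximately $(3.9\cdot10^{-5},\,3.9\cdot10^{-3})$. For edges and triangles we give an explicit necessary and sufficient condition for equivalence at every edge density up to $\frac12$. This extends, and in part corrects, the main theorem of den Hollander, Mandjes, Roccaverde and Starreveld. Both results come from solving the repulsive edge-triangle exponential random graph model in the whole parameter range where the edge density is at most $\frac12$: every maximising graphon is constant or has two blocks of equal size, and the transition between the two is discontinuous.
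\end{abstract}

\section{Introduction}

Section~\ref{S1.1} explains the problem, Section~\ref{S1.2} places our results among earlier work, and Section~\ref{S1.3} describes how the paper is arranged.

\subsection{Background and motivation}\label{S1.1}

A large network of which only a few statistics are known can be modelled in two ways:
\begin{itemize}
\item[(1)] by the \emph{microcanonical ensemble}, which is uniform on the graphs having exactly these statistics;
\item[(2)] by the \emph{canonical ensemble}, which has the largest entropy among the laws that reproduce them on average.
\end{itemize}
For dense graphs on $n$ vertices the two are called \emph{equivalent} when their relative entropy is $o(n^2)$.

Den Hollander, Mandjes, Roccaverde and Starreveld~\cite{HMRS} studied this question for a prescribed triangle density $T_2^*$, with or without a prescribed edge density $T_1^*$. For triangles alone, their main theorem gives equivalence when $T_2^*=0$ or $T_2^*\ge\frac18$, and leaves the values in between open. For the pair of constraints it asserts, among other things, that equivalence breaks whenever $T_1^*\le\frac12$, $0<T_2^*<\frac18$ and $T_2^*\ne T_1^{*3}$. The hard case is the one in which triangles are scarce. The canonical ensemble then penalises triangles, and need not resemble an Erd\H{o}s--R\'enyi graph.

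In this paper we determine the structure of the canonical ensemble for all penalties that lead to an edge density of at most $\frac12$. This settles the question completely for triangles alone, and for edges and triangles when $T_1^*\le\frac12$. In particular, the assertion just quoted fails on an explicit two-dimensional region.

\subsection{Relevant literature}\label{S1.2}

Den Hollander and Markering~\cite{HM} classified ensemble equivalence for a single subgraph with $k$ edges and density at least $2^{-k}$. In that range breaking requires $k\ge5$, and they leave the smaller densities open. Constraints close to the Erd\H{o}s--R\'enyi line $T_2^*=T_1^{*3}$ are analysed in \cite{HMRS2}. The link between equivalence and concavity of the entropy is classical (Ellis, Haven and Turkington~\cite{EHT}).

The canonical ensemble is an exponential random graph. Chatterjee and Diaconis~\cite{CD} solved this model when triangles are rewarded or weakly penalised. They also showed that a strong penalty breaks the symmetry, so that a phase transition occurs (Aristoff and Radin~\cite{AR}). These works identify neither the transition point nor the exact maximisers beyond it.

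For the microcanonical problem with $T_2^*<T_1^{*3}$, symmetric two-block graphons are known to be optimal at $T_1^*=\frac12$ (Radin and Sadun~\cite{RS15}), near $T_1^*=\frac12$ (Neeman, Radin and Sadun~\cite{NRS}), and for fixed $T_1^*<\frac12$ and sufficiently small $T_2^*$ (Radin and Sadun~\cite{RS24}). They are not always optimal when $T_1^*$ is small \cite{NRS}. The paper \cite{RS24} also discusses constraints that no exponential random graph can produce, including all those above the Erd\H{o}s--R\'enyi line.

The closest recent work concerns the lower tail of triangle counts, following Zhao~\cite{Z}. In the \emph{sparse} limit, Chin~\cite{C} proved that the transition is of first order, and Huang and Li~\cite{HL} showed that the optimisers are constant or symmetric with two blocks. The latter list the dense problem as open. They also report that Kwan and Pham~\cite{KP} solved a penalised form of the sparse problem, which corresponds to letting our edge parameter tend to $-\infty$. We rely on \cite{HL} for this description, and claim no priority for that limit or for ideas that its proof may share with ours.

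Several tools are borrowed. Reweighting vertices is a continuous form of Zykov symmetrisation, whose first-order version is related to the ``worth'' of \cite{RS24}; we use the second order, together with an argument of Schoenberg~\cite{S}. Treating entropy as a function of elementary symmetric polynomials follows Jozsa and Mitchison~\cite{JM}. Bounding it by a tangent function is a device used in \cite{LZ,Z}, and Lemma~\ref{lem:half} adapts \cite{RS15}. The main new step is the entropy inequality in Proposition~\ref{prop:key}.

\subsection{Outline}\label{S1.3}

Section~\ref{S2} collects definitions and quoted results. Section~\ref{S3} turns equivalence into a question about maximising graphons. Section~\ref{S4} states the main theorem. Section~\ref{S5} identifies the maximisers, and Section~\ref{S6} deduces the main theorem. Appendix~\ref{app} counts graphs that meet a constraint exactly.

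\section{Key notions}\label{S2}

We define the ensembles in Section~\ref{S2.1}, introduce graphons and kernels in Section~\ref{S2.2}, and state the results we need from the literature in Section~\ref{S2.3}.

\subsection{Microcanonical ensemble, canonical ensemble, relative entropy}\label{S2.1}

Let $\cG_n$ be the set of simple graphs on $\{1,\dots,n\}$, and put
\[
T_1(G)=2n^{-2}\,\#\{\text{edges of }G\},\qquad T_2(G)=6n^{-3}\,\#\{\text{triangles of }G\}.
\]
In the \emph{Triangle Model} $\vec T=T_2$, and in the \emph{Edge-Triangle Model} $\vec T=(T_1,T_2)$. A constraint $\vec T_n^*$ is \emph{graphic} if the number $\Omega_n$ of graphs $G\in\cG_n$ with $\vec T(G)=\vec T_n^*$ is positive. The law $\Pmic$ is uniform on these graphs, and $\Pcan$ maximises the entropy among the laws on $\cG_n$ under which $\vec T$ has mean $\vec T_n^*$. Set
\[
S_n=\sum_{G}\Pmic(G)\log\frac{\Pmic(G)}{\Pcan(G)},\qquad
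\psi_n(\vec\theta)=\frac1{n^2}\log\sum_{G\in\cG_n}\eee^{n^2\vec\theta\cdot\vec T(G)}.
\]
If the convex function $\psi_n(\vec\theta)-\vec\theta\cdot\vec T_n^*$ has a minimiser $\vec\theta_n^*$, then $\Pcan(G)$ is proportional to $\exp[n^2\vec\theta_n^*\cdot\vec T(G)]$, and so
\begin{equation}\label{Sn}
n^{-2}S_n=\min_{\vec\theta}\big[\psi_n(\vec\theta)-\vec\theta\cdot\vec T_n^*\big]-n^{-2}\log\Omega_n .
\end{equation}

\begin{definition}
We write $s_\infty=0$ at $\vec T^*$ (\emph{equivalence}) if $n^{-2}S_n\to0$ for every sequence of graphic constraints $\vec T_n^*\to\vec T^*$. We write $s_\infty>0$ (\emph{breaking}) if $\liminf n^{-2}S_n>0$ for every such sequence.
\end{definition}

Unlike \cite{HMRS,HM}, we do not assume that $\vec\theta_n^*$ converges.

\subsection{Graphons}\label{S2.2}

A \emph{kernel} is a bounded symmetric measurable function $K$ on $[0,1]^2$. It acts on $L^2[0,1]$ as an integral operator. Products and functions of kernels are taken pointwise, $\int K$ is the integral over the square, and $\|K\|^2=\int K^2$. Put
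\[
T_1(K)=\int K,\qquad T_2(K)=\iiint K(x,y)K(y,z)K(z,x)\dd x\dd y\dd z.
\]
Since $\|K\|^2$ and $T_2(K)$ are the sums of the squares and of the cubes of the eigenvalues,
\begin{equation}\label{cube}
|T_2(K)|\le\|K\|^3,\quad\text{with equality only if $K$ has rank at most one.}
\end{equation}

A \emph{graphon} is a kernel with values in $[0,1]$. Graphs are viewed as graphons through their adjacency matrices. Identifying graphons at cut distance zero gives a compact metric space $\tilde W$ on which $T_1$ and $T_2$ are continuous \cite{L}. We write
\[
\eta(u)=-u\log u,\qquad H(u)=\eta(u)+\eta(1-u),\qquad \logit u=\log\frac u{1-u},
\]
and $H(h)=\iint H(h(x,y))\dd x\dd y$ for a graphon $h$. The rate function $I$ of \cite{HMRS} is $-\frac12H$.

Split $[0,1]$ into two halves, and let $B_{a,b}$ equal $a$ within the halves and $b$ between them. If $a=p-\mu$ and $b=p+\mu$, then
\begin{equation}\label{Bab}
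T_1(B_{a,b})=p,\qquad T_2(B_{a,b})=\tfrac14(a^3+3ab^2)=p^3-\mu^3 .
\end{equation}

A kernel $K$ is \emph{positive} if $\langle f,Kf\rangle\ge0$ for all $f$. It is \emph{conditionally negative} if $\langle f,Kf\rangle\le0$ whenever $\int f=0$. With $k(x)=\int K(x,y)\dd y$, the kernel
\[
K^\circ(x,y)=k(x)+k(y)-T_1(K)-K(x,y)
\]
has vanishing row integrals, and it is positive exactly when $K$ is conditionally negative.

\begin{lemma}\label{lem:psd}
Let $K$ and $K'$ be positive kernels. Then:
\begin{itemize}
\item[\rm(i)] $KK'$ is positive.
\item[\rm(ii)] If $K(x,y)\le g(x)+g(y)$ a.e.\ for a bounded function $g$, then $\|K\|\le2\int g$.
\item[\rm(iii)] If $K\le1$ a.e., then $|K|\le1$ a.e.
\end{itemize}
\end{lemma}

\begin{proof}
Averaging over dyadic squares preserves the hypotheses, and the averages converge boundedly and a.e. So it suffices to treat positive semi-definite matrices. For these, (i) is Schur's product theorem, (ii) holds because the Hilbert--Schmidt norm is at most the trace, and (iii) holds because $K_{ij}^2\le K_{ii}K_{jj}$.
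\end{proof}

\subsection{Large deviations and exponential random graphs}\label{S2.3}

\begin{theorem}[Chatterjee and Varadhan~\cite{CV}]\label{thm:LDP}
The function $H$ is upper semi-continuous on $\tilde W$. Let $N_n(A)$ be the number of graphs in $\cG_n$ whose graphon lies in $A\subset\tilde W$. Then $\limsup n^{-2}\log N_n(A)\le\frac12\sup_AH$ for closed $A$, and $\liminf n^{-2}\log N_n(A)\ge\frac12\sup_AH$ for open $A$.
\end{theorem}

We parametrise the tuning parameter by $\alpha=2\theta_1$ and $\lambda=-6\theta_2$, with $\alpha=0$ in the Triangle Model. Thus $\lambda>0$ penalises triangles. Put
\[
F_{\alpha,\lambda}(h)=H(h)+\alpha T_1(h)-\tfrac13\lambda T_2(h),\qquad
\Psi(\alpha,\lambda)=\max_{\tilde W}F_{\alpha,\lambda}.
\]
A \emph{maximiser} is a graphon at which this maximum is reached.

\begin{theorem}[Chatterjee and Diaconis {\cite[Theorems 3.1, 4.1, 6.1]{CD}}]\label{thm:CD}
Let $\alpha,\lambda\in\R$.
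\begin{itemize}
\item[\rm(a)] $\psi_n(\vec\theta)\to\frac12\Psi(\alpha,\lambda)$.
\item[\rm(b)] If $\lambda\le0$, then every maximiser is constant.
\item[\rm(c)] Every maximiser $h$ is bounded away from $0$ and $1$, and satisfies
\begin{equation}\label{EL}
\alpha-\logit h(x,y)=\lambda\int h(x,z)h(z,y)\dd z\quad\text{a.e.}
\end{equation}
\end{itemize}
\end{theorem}

\section{Variational characterisation of ensemble equivalence}\label{S3}

This section gives a version of \cite[Theorem 3.4]{HMRS} that is valid for every sequence of exact constraints. From now on $\vec T^*$ is an interior point of $\vec T(\tilde W)$. In the Triangle Model this means $0<T_2^*<1$. In the Edge-Triangle Model with $0<T_1^*\le\frac12$ it means $0<T_2^*<T_1^{*3/2}$. We say that $\vec T^*$ is \emph{attained} by $h$ if $\vec T(h)=\vec T^*$ and $h$ is a maximiser for some value of the tuning parameter of the model.

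\begin{theorem}\label{thm:var}
If $\vec T^*$ is not attained, then $s_\infty>0$. If $\vec T^*$ is attained by $B_{a,b}$ with $a,b\in(0,1)$, possibly equal, then $s_\infty=0$. In all cases $\vec\theta_n^*$ exists for large $n$ and stays bounded.
\end{theorem}

\begin{proof}
Let $\Phi(\vec\theta)=\frac12\Psi(\alpha,\lambda)-\vec\theta\cdot\vec T^*$. Since $H\ge0$ and $\vec T^*$ is interior, $\Phi(\vec\theta)\ge\epsilon|\vec\theta|$ for some $\epsilon>0$. The convex functions $\psi_n(\vec\theta)-\vec\theta\cdot\vec T_n^*$ converge to $\Phi$ pointwise, hence locally uniformly. For large $n$ they therefore have minimisers in a fixed ball, and their minima converge to $\min\Phi$.

Let $h^*$ maximise $H$ subject to $\vec T=\vec T^*$. Apply Theorem~\ref{thm:LDP} to $\{|\vec T-\vec T^*|\le\delta\}$ and let $\delta\downarrow0$. By compactness and upper semi-continuity, $\limsup n^{-2}\log\Omega_n\le\frac12H(h^*)$. If $(\alpha,\lambda)$ corresponds to a minimiser of $\Phi$, then \eqref{Sn} gives
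\[
\liminf n^{-2}S_n\ge\tfrac12\big[\Psi(\alpha,\lambda)-F_{\alpha,\lambda}(h^*)\big].
\]
This is positive when $\vec T^*$ is not attained.

If $\vec T^*$ is attained by $B_{a,b}$, then $\min\Phi\le\frac12H(B_{a,b})$. Lemma~\ref{lem:count} gives $\liminf n^{-2}\log\Omega_n\ge\frac12H(B_{a,b})$; in the Triangle Model we apply it with any edge numbers of the right asymptotic density. Since $S_n\ge0$, \eqref{Sn} yields $n^{-2}S_n\to0$.
\end{proof}

\section{Main theorem}\label{S4}

For $0<p\le\frac12$ and $0<t<p^3$, define
\begin{equation}\label{par}
\begin{gathered}
\mu=(p^3-t)^{1/3},\qquad a=p-\mu,\qquad b=p+\mu,\\
\lambda=\frac{\logit b-\logit a}{2\mu^2},\qquad \alpha=\logit b+\lambda ab .
\end{gathered}
\end{equation}
Then $B_{a,b}$ has densities $(p,t)$, and $(\alpha,\lambda)$ is the only parameter for which it solves \eqref{EL}. We compare it with the constant graphons by setting
\begin{equation}\label{Gamma}
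\begin{aligned}
\gamma(u)&=\tfrac12H(a)+\tfrac12H(b)-H(u)+\alpha(p-u)+\tfrac13\lambda(u^3-t),\\
\Gamma(p,t)&=\min_{0\le u\le1}\gamma(u).
\end{aligned}
\end{equation}
Thus $\gamma(u)=F_{\alpha,\lambda}(B_{a,b})-F_{\alpha,\lambda}(u)$. This function is strictly convex, and its minimum lies at the root of $\logit u+\lambda u^2=\alpha$.

\begin{theorem}\label{thm:main}
Let $\vec T^*$ be an interior constraint.
\begin{itemize}
\item[\rm(I)] In the Triangle Model there are $0<\tau_-<\tau_+<\frac18$ such that:
\begin{itemize}
\item[\rm(a)] If $\tau_-<T_2^*<\tau_+$, then $s_\infty>0$.
\item[\rm(b)] If $T_2^*\le\tau_-$ or $T_2^*\ge\tau_+$, then $s_\infty=0$.
\end{itemize}
There is exactly one $\lambda_*$ for which $F_{0,\lambda_*}$ has two maximisers. One is a non-constant $B_{a,b}$ with triangle density $\tau_-$, and the other is constant with triangle density $\tau_+$.
\item[\rm(II)] In the Edge-Triangle Model:
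\begin{itemize}
\item[\rm(a)] If $T_2^*=T_1^{*3}$, then $s_\infty=0$.
\item[\rm(b)] If $T_2^*>T_1^{*3}$, then $s_\infty>0$.
\item[\rm(c)] If $T_2^*<T_1^{*3}$ and $T_1^*\le\frac12$, then $s_\infty=0$ when $\Gamma(T_1^*,T_2^*)\ge0$, and $s_\infty>0$ when $\Gamma(T_1^*,T_2^*)<0$.
\item[\rm(d)] In case {\rm(c)}, $s_\infty>0$ when $T_2^*\ge0.154\,T_1^{*3}$, and $s_\infty=0$ when $T_2^*\le c\,T_1^{*3}$. Here $c>0$ is an absolute constant.
\end{itemize}
\end{itemize}
\end{theorem}

Parts (II)(a), (II)(b) and the range $T_2^*\ge\frac18$ of (I) are essentially known \cite{HMRS,RS24}, and are included to complete the picture. Numerically, $\lambda_*\approx68.2$, $\tau_-\approx3.9\cdot10^{-5}$ and $\tau_+\approx0.157^3\approx3.9\cdot10^{-3}$. At $T_1^*=\frac12$, the condition for equivalence in (II)(c) is that $T_2^*$ does not exceed a threshold close to $0.0185$. These approximations play no role in the proofs.

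Theorem~\ref{thm:main} rests on the following solution of the canonical problem. In the original parameters its hypothesis reads $\theta_2<0$ and $4\theta_1+3\theta_2\le0$.

\begin{theorem}\label{thm:max}
Let $\lambda>0$ and $\alpha\le\lambda/4$, and let $u\in(0,\frac12]$ solve $\logit u+\lambda u^2=\alpha$.
\begin{itemize}
\item[\rm(a)] Every maximiser is either the constant $u$ or a graphon $B_{a,b}$ with $0<a<b/36$ and $a+b\le1$. At most one maximiser is non-constant.
\item[\rm(b)] For each $u\in(0,\frac12]$ there is a $\lambda_c(u)\in(0,\infty)$ such that, along the half-line $\alpha=\logit u+\lambda u^2$, the only maximiser is constant for $\lambda<\lambda_c(u)$, the only maximiser is non-constant for $\lambda>\lambda_c(u)$, and both occur at $\lambda=\lambda_c(u)$.
\end{itemize}
\end{theorem}

The typical graphs are as follows, with convergence in the cut metric.

\begin{corollary}\label{cor:typ}
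\leavevmode
\begin{itemize}
\item[\rm(a)] Wherever Theorem~\ref{thm:main} gives $s_\infty=0$, a graph drawn from $\Pmic$ converges in probability. The limit is constant in case {\rm(II)(a)} and in case {\rm(I)} with $T_2^*\ge\tau_+$. Otherwise it is a non-constant $B_{a,b}$.
\item[\rm(b)] In case {\rm(I)(a)}, a graph drawn from $\Pcan$ converges in law to a mixture of the two maximisers at $\lambda_*$, with weight $(T_2^*-\tau_-)/(\tau_+-\tau_-)$ on the constant one.
\end{itemize}
\end{corollary}

\begin{remark}
Parts (II)(c) and (II)(d) contradict \cite[Theorem 4.1(II)(c)]{HMRS}. The proof given there uses that $\theta_1^*\le0$ whenever $T_1^*\le\frac12$, whereas \eqref{par} gives $\alpha=\lambda/4>0$ at $p=\frac12$. Its last step also applies the monotonicity of $I$ in the wrong direction. No result of \cite{HMRS} is used below.
\end{remark}

\begin{remark}
For $\lambda>0$, a maximiser of $F_{0,\lambda}$ with triangle density $t$ also maximises $H$ subject to $T_2\le t$. Hence the lower tail problem for triangles in $G(n,\frac12)$ is solved for all $t\notin(\tau_-,\tau_+)$. In particular the constant graphon is optimal down to $t^{1/3}\approx0.157$, compared with about $0.24$ in \cite{Z}.
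\end{remark}

Three questions remain open:
\begin{itemize}
\item Where does equivalence hold when $T_1^*>\frac12$ and $T_2^*<T_1^{*3}$? Lemma~\ref{lem:cn} still applies there, but Proposition~\ref{prop:key} does not.
\item What is the value of $\lim n^{-2}S_n$ where equivalence breaks?
\item Is there an analogue of Theorem~\ref{thm:max} for larger cliques?
\end{itemize}

\section{Maximisers for a given tuning parameter}\label{S5}

Section~\ref{S5.1} shows that maximisers are conditionally negative. Section~\ref{S5.2} shows that two equal blocks have the largest entropy among such graphons. Section~\ref{S5.3} analyses the remaining problem in two variables, and Section~\ref{S5.4} proves Theorem~\ref{thm:max}.

\subsection{Two properties of maximisers}\label{S5.1}

\begin{lemma}\label{lem:cn}
For all $\alpha,\lambda\in\R$, every maximiser $h$ is conditionally negative.
\end{lemma}

\begin{proof}
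Let $\phi(u)=H(u)+\alpha u$, so that $\phi'(u)=\alpha-\logit u$ and
\begin{equation}\label{leg}
\phi(u)-u\phi'(u)=-\log(1-u).
\end{equation}
Take a bounded $f$ with $\int f=0$. For small $|\epsilon|$, let $\varphi$ be the inverse of the map $x\mapsto\int_0^x(1+\epsilon f)$, and put $h_\epsilon(x,y)=h(\varphi(x),\varphi(y))$. Then $F_{\alpha,\lambda}(h_\epsilon)$ is obtained from $F_{\alpha,\lambda}(h)$ by integrating each variable against $(1+\epsilon f(x))\dd x$. It is a cubic polynomial in $\epsilon$ with a local maximum at $0$, so its coefficient of $\epsilon^2$ is non-positive:
\[
\iint f(x)f(y)\Big[\phi(h(x,y))-\lambda h(x,y)\int h(x,z)h(z,y)\dd z\Big]\dd x\dd y\le0 .
\]
By \eqref{EL} and \eqref{leg}, the bracket is the bounded kernel $L=-\log(1-h)$. Hence $L$ is conditionally negative, and $L^\circ$ is positive. Now
\[
1-h(x,y)=\eee^{-L(x,y)}=g(x)g(y)\,\eee^{L^\circ(x,y)}
\]
for a bounded function $g$. Expanding the exponential and using Lemma~\ref{lem:psd}(i), we see that $1-h$ is positive. For $\int f=0$ this gives $\langle f,hf\rangle=-\langle f,(1-h)f\rangle\le0$.
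\end{proof}

\begin{lemma}\label{lem:half}
If $\lambda>0$ and $\alpha\le\lambda/4$, then every maximiser has $T_1\le\frac12$.
\end{lemma}

\begin{proof}
Write $h=\frac12+X$, $\nu=\|X\|$ and $\epsilon=\int X$. Expanding $T_2$ and using the Cauchy--Schwarz inequality and \eqref{cube}, we get $T_2(h)\ge\frac18+\frac34\epsilon+\frac32\epsilon^2-\nu^3$. The function
\[
H(\tfrac12+x)=\log2-\sum_{j\ge1}\frac{(2x)^{2j}}{2j(2j-1)}
\]
is concave in $x^2$, so $H(h)\le H(\frac12+\nu)$. Therefore
\[
F_{\alpha,\lambda}(h)\le F_{\alpha,\lambda}\big(B_{\frac12-\nu,\frac12+\nu}\big)+(\alpha-\tfrac14\lambda)\epsilon-\tfrac12\lambda\epsilon^2,
\]
which rules out $\epsilon>0$ for a maximiser.
\end{proof}

\subsection{An entropy inequality}\label{S5.2}

\begin{proposition}\label{prop:key}
Let $h$ be a conditionally negative graphon that is bounded away from $0$ and $1$. Suppose that $p=T_1(h)\le\frac12$ and $t=T_2(h)<p^3$, and let $a,b$ be as in \eqref{par}. Then $H(h)\le H(B_{a,b})$, with equality only if $h=B_{a,b}$ in $\tilde W$.
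\end{proposition}

We first prove the inequality with $\eta$ in place of $H$, and then pass to $H$ by interpolation.

\begin{lemma}\label{lem:eta}
Under the hypotheses of Proposition~\ref{prop:key}:
\begin{itemize}
\item[\rm(i)] $\|h-p\|\ge\mu$. Equality forces $h(x,y)=p-\mu f(x)f(y)$ with $\int f=0$ and $\int f^2=1$.
\item[\rm(ii)] $\int\eta(h)\le\frac12[\eta(a)+\eta(b)]$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: spectral estimates.} Let $d(x)=\int h(x,y)\dd y$, $\delta=d-p$ and $N=h^\circ$, so that
\[
h(x,y)=p+\delta(x)+\delta(y)-N(x,y).
\]
Put $\sigma^2=\int\delta^2$ and $\nu=\|N\|$. The kernel $N$ is positive and $N(x,y)\le d(x)+d(y)-p$, so $\nu\le p$ by Lemma~\ref{lem:psd}(ii). Consequently
\[
w:=p\sigma^2-\langle\delta,N\delta\rangle\ge0 .
\]
If we split $L^2[0,1]$ into the constants and their orthogonal complement, then $h$ has the block form $\left(\begin{smallmatrix}p&\delta^{\top}\\ \delta&-N\end{smallmatrix}\right)$. Hence
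\begin{equation}\label{block}
\|h\|^2=p^2+2\sigma^2+\nu^2,\quad
\langle d,hd\rangle=p^3+p\sigma^2+w,\quad
t=p^3+3w-T_2(N).
\end{equation}
By \eqref{cube}, $\mu^3=T_2(N)-3w\le\nu^3-3w$, so $\mu\le\nu$. Thus $\|h-p\|^2=2\sigma^2+\nu^2\ge\mu^2$. Equality forces $\sigma=0$ and $T_2(N)=\nu^3=\mu^3$, so that $N$ has rank one. This proves (i). Moreover,
\begin{equation}\label{wbound}
3w\le\nu^3-\mu^3\le\tfrac32\nu(\nu^2-\mu^2)\le\tfrac32p(\nu^2-\mu^2).
\end{equation}

\emph{Step 2: reflection.} Define
\[
A(x,y)=\frac{d(x)d(y)}p,\qquad M=A-h,\qquad R=\frac MA,\qquad h'=A+M .
\]
The kernel $M(x,y)=N(x,y)+\delta(x)\delta(y)/p$ is positive and has vanishing row integrals. Hence $R$ is positive too. Since $R=1-h/A\le1$, Lemma~\ref{lem:psd}(iii) gives $|R|\le1$. So $h=A(1-R)$ and $h'=A(1+R)\ge0$, and the power series of $\eta(1\pm R)$ give
\[
\eta(h')-\eta(h)=-2M(1+\log A)+2\sum_{j\ge3,\ j\text{ odd}}\frac{AR^j}{j(j-1)} .
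\]
The first term integrates to zero, because $\log A$ is the sum of a function of $x$ and a function of $y$. By Lemma~\ref{lem:psd}(i), $\int AR^j=\langle d,R^jd\rangle/p\ge0$ for the pointwise powers $R^j$. Therefore
\begin{equation}\label{refl}
\int\eta(h)\le\frac12\int\big[\eta(h)+\eta(h')\big].
\end{equation}
Furthermore, $\int(h+h')=2p=a+b$, while \eqref{block} and \eqref{wbound} give
\begin{equation}\label{prod}
\int hh'=\frac2p\langle d,hd\rangle-\|h\|^2=p^2-\nu^2+\frac{2w}p\le p^2-\mu^2=ab .
\end{equation}

\emph{Step 3: Jensen's inequality.} For $y_1,y_2\ge0$ put
\[
\Theta(y_1,y_2)=\int_0^\infty\Big[\log\Big(1+\frac{y_1}s+\frac{y_2}{s^2}\Big)-\frac{y_1}{1+s}\Big]\dd s-y_1 .
\]
This function is concave, and it is increasing in $y_2$. Direct integration gives $\Theta(x,0)=\eta(x)$. Factorising the argument of the logarithm then gives $\Theta(x+x',xx')=\eta(x)+\eta(x')$ for $x,x'\ge0$. Hence, by \eqref{prod},
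\[
\int\big[\eta(h)+\eta(h')\big]\le\Theta\Big(a+b,\int hh'\Big)\le\Theta(a+b,ab)=\eta(a)+\eta(b).
\]
Together with \eqref{refl} this proves (ii).
\end{proof}

\begin{lemma}\label{lem:herm}
Let $0<a<b$ with $a+b\le1$. There are $\vartheta\in[0,1)$ and a quadratic polynomial $Q$ with $Q''<0$ such that $H\le\vartheta\eta+Q$ on $(0,1)$, with equality exactly at $a$ and $b$.
\end{lemma}

\begin{proof}
For smooth $f$, integration by parts gives
\[
\Lambda(f):=\int_a^b(x-a)(b-x)f'''(x)\dd x=(b-a)[f'(a)+f'(b)]-2[f(b)-f(a)].
\]
Put $\vartheta=\Lambda(H)/\Lambda(\eta)$. Since $\eta'''=x^{-2}$ and $H'''=x^{-2}-(1-x)^{-2}$, we have $\vartheta<1$. Also $\vartheta\ge0$, because $1-x\ge a+b-x$ and the weight $(x-a)(b-x)$ is invariant under $x\mapsto a+b-x$.

The function $f=H-\vartheta\eta=(1-\vartheta)\eta(x)+\eta(1-x)$ satisfies $f''<0$, $f''''<0$ and $\Lambda(f)=0$. Let $Q$ be the polynomial of degree at most three that matches $f$ and $f'$ at $a$ and $b$. Then $\Lambda(Q)=\Lambda(f)=0$, so $Q'''=0$. Since $Q'(b)<Q'(a)$, we have $Q''<0$. Finally, the remainder formula for Hermite interpolation gives $f(x)-Q(x)=\frac1{24}f''''(\zeta)(x-a)^2(x-b)^2$ for some $\zeta=\zeta(x)\in(0,1)$.
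\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We have $t>0$, so $0<a<b$ and $a+b=2p\le1$. By Lemmas~\ref{lem:herm} and~\ref{lem:eta},
\begin{align*}
H(h)&\le\vartheta\int\eta(h)+Q(p)+\tfrac12Q''\|h-p\|^2\\
&\le\tfrac12\vartheta[\eta(a)+\eta(b)]+Q(p)+\tfrac12Q''\mu^2=\tfrac12[H(a)+H(b)].
\end{align*}
Equality in the first line forces $|h-p|=\mu$ a.e. Equality in the second forces $h(x,y)=p-\mu f(x)f(y)$ with $\int f=0$. Then $|f|=1$ a.e., so $h=B_{a,b}$.
\end{proof}

\subsection{Two-block graphons}\label{S5.3}

Let $0<a<b$ with $a+b\le1$. Such pairs correspond bijectively to the pairs $(p,t)$ in \eqref{par}. For $B_{a,b}$, equation \eqref{EL} reads
\begin{equation}\label{EL2}
\logit a+\tfrac12\lambda(a^2+b^2)=\alpha,\qquad \logit b+\lambda ab=\alpha,
\end{equation}
which is equivalent to the second line of \eqref{par}. We call $(a,b)$ \emph{competitive} if $\Gamma(p,t)\ge0$. Put $q=a/b$ and $z=\frac12(\logit b-\logit a)$, so that
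\begin{equation}\label{qz}
\lambda b^2=\frac{4z}{(1-q)^2},\qquad q(1-b)=(1-a)\eee^{-2z}.
\end{equation}

We need a second expression for $\gamma$. By \eqref{leg} and \eqref{EL2}, $F_{\alpha,\lambda}(B_{a,b})=-\frac12\log[(1-a)(1-b)]+\frac23\lambda t$. Also
\[
H(u)+u\logit b=-\log(1-b)-\int_u^b\frac{x-u}{x(1-x)}\dd x,
\]
as one checks by differentiating in $b$. Substituting $u=\xi b$ and $x=by$, we obtain for $0\le\xi\le1$
\begin{equation}\label{gam}
\frac{\gamma(\xi b)}b=\int_0^1\frac{(1-\xi/y)_+}{1-by}\dd y-\frac12\int_q^1\frac{\dd y}{1-by}+\frac{4z\,\pi(\xi)}{3(1-q)^2},
\end{equation}
where $\pi(\xi)=\xi^3+(\frac32-3\xi)q+\frac12q^3$.

\begin{lemma}\label{lem:apriori}
If $(a,b)$ is competitive, then $q<\frac1{36}$ and $z>\frac52$.
\end{lemma}

\begin{proof}
Let $r=\mu/p=(1-q)/(1+q)$ and $r'=\mu/(1-p)\le r$. Then $z=\artanh r+\artanh r'$, and \eqref{Gamma} gives $\gamma(p)=p\chi(r)+(1-p)\chi(r')$ with
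\[
\chi(r)=-\tfrac23r\artanh r-\tfrac12\log(1-r^2)=\sum_{j\ge1}\Big(\frac13-\frac1{2j}\Big)\frac{r^{2j}}{2j-1}.
\]
Only the first coefficient is negative, so $\chi(r)/r^2$ is increasing. Moreover,
\[
\chi(\tfrac{35}{37})=\log\tfrac{37}{12}-\tfrac{70}{111}\log6<1.127-1.129<0 .
\]
Hence $\gamma(p)\ge0$ implies $r>\frac{35}{37}$, that is, $q<\frac1{36}$.

Suppose now that $z\le\frac52$. By \eqref{qz}, $1-b>35\eee^{-5}>0.235$. Take $\xi=\frac38$ in \eqref{gam}. Using $(1-by)^{-1}=1+by(1-by)^{-1}$, we can write the first two terms as
\[
\frac18+\frac38\log\frac38+\frac q2-b\int_q^1\frac{\min\{\frac y2,\frac38-\frac y2\}}{1-by}\dd y .
\]
The interval $[q,\frac34]$ contributes at least $\frac9{128}-\frac{q^2}4>0.07$ to the last integral, and $[\frac34,1]$ contributes at least $-\frac1{64(1-b)}>-0.067$. So the integral is positive, and the whole expression is less than $-0.228$. The third term of \eqref{gam} is at most
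\[
\tfrac{10}3\big(\tfrac{36}{35}\big)^2\big(\tfrac{27}{512}+\tfrac1{96}+\tfrac12\cdot36^{-3}\big)<0.223 .
\]
Thus $\gamma(\frac38b)<0$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:unique}
For given $(\alpha,\lambda)$, at most one competitive pair solves \eqref{EL2}.
\end{lemma}

\begin{proof}
Let $(a,b)$ and $(a_1,b_1)$ be two such pairs. Then $\lambda>0$, so the second equation in \eqref{EL2} determines $b$ as a decreasing function of $a$. We may therefore assume that $a_1<a$ and $b_1>b$. Let $q,z$ refer to $(a,b)$, and put
\[
y=1-a_1/a\in(0,1),\qquad m=\lambda b^2,\qquad \epsilon=m\eee^{-2z}.
\]
Lemma~\ref{lem:apriori} and \eqref{qz} give $m<4.24z$. Since $z\eee^{-2z}$ and $z^2\eee^{-2z}$ decrease for $z\ge\frac52$, it follows that $\epsilon<0.072$ and $m\epsilon<0.76$.

The second equation in \eqref{EL2} gives $\logit b_1-\logit b=\lambda(ab-a_1b_1)\le mqy$. As a function of $\logit b$, the quantity $\log b$ is concave with slope $1-b$. Hence, by \eqref{qz},
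\[
\log(b_1/b)\le(1-b)mqy\le\epsilon y .
\]
We insert this in the first equation in \eqref{EL2}, and use that $\eee^x-1\le1.1x$ on $[0,0.15]$:
\[
y<\log\frac a{a_1}\le\logit a-\logit a_1\le\frac m2\Big(\frac{b_1^2}{b^2}-1\Big)\le1.1\,m\epsilon y<y .
\]
This is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:max}}\label{S5.4}

We prove slightly more than part (a).

\begin{proposition}\label{prop:comp}
Let $\lambda>0$. A non-constant maximiser with $T_1\le\frac12$ equals $B_{a,b}$ for a competitive pair that solves \eqref{EL2}. Conversely, if $(a,b)$ is competitive, then $B_{a,b}$ is a maximiser for the parameter in \eqref{par}.
\end{proposition}

\begin{proof}
Let $h$ be a non-constant maximiser with densities $(p,t)$, where $p\le\frac12$. By Jensen's inequality $H(h)<H(p)$. Hence $t<p^3$, since otherwise the constant $p$ would be better. The graphon $B_{a,b}$ of \eqref{par} has the same densities, so $H(h)\ge H(B_{a,b})$. Lemma~\ref{lem:cn} and Proposition~\ref{prop:key} now give $h=B_{a,b}$. Being a maximiser, $B_{a,b}$ solves \eqref{EL} and is at least as good as every constant.

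Conversely, let $(a,b)$ be competitive. Averaging the two equations in \eqref{EL2} gives
\begin{equation}\label{beta}
\alpha-\lambda p^2=\frac12\log\frac{p^2-\mu^2}{(1-p)^2-\mu^2}\le\logit p\le0 .
\end{equation}
So $\alpha\le\lambda/4$, and all maximisers have $T_1\le\frac12$ by Lemma~\ref{lem:half}. If some maximiser is constant, then $B_{a,b}$ is a maximiser as well, because $\Gamma\ge0$. Otherwise every maximiser comes from a competitive pair, which is $(a,b)$ by Lemma~\ref{lem:unique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
On constants $F_{\alpha,\lambda}$ is strictly concave, with maximum at $u$. Part (a) therefore follows from Lemma~\ref{lem:half}, Proposition~\ref{prop:comp} and Lemmas~\ref{lem:apriori}--\ref{lem:unique}.

For (b), fix $u$ and move along the half-line with $\lambda\ge0$. The function $\Psi(\alpha,\lambda)-F_{\alpha,\lambda}(u)$ is convex and non-negative, and it vanishes at $\lambda=0$. It tends to infinity, as we see by testing with a non-constant $B_{a,b}$ of edge density $u$ with $a<b$. Its zero set is thus an interval $[0,\lambda_c]$, and beyond $\lambda_c$ the only maximiser is non-constant.

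Letting $\lambda\downarrow\lambda_c$ along a subsequence, we obtain a maximiser $B_{a,b}$ at $\lambda_c$ with $a\le b/36$. It is non-constant, because $b>0$ by Theorem~\ref{thm:CD}(c). In particular $\lambda_c>0$, by Theorem~\ref{thm:CD}(b). Finally, for non-constant $h$ the function $F_{\alpha,\lambda}(h)-F_{\alpha,\lambda}(u)$ is affine along the half-line, negative at $0$ and non-positive at $\lambda_c$. So it is negative on $[0,\lambda_c)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{S6}

By Theorem~\ref{thm:var}, it suffices to decide which constraints are attained, and by which graphons.

\subsection{Proof of (I) (Triangle Model)}

The derivative of $u^{-2}\logit u$ has the sign of $1+\eee^y-2y>0$, where $y=\logit u$. So this function is an increasing bijection from $(0,1)$ to $\R$. Hence, for each $\lambda\in\R$, the unique best constant for $F_{0,\lambda}$ is the root $u(\lambda)$ of $\logit u+\lambda u^2=0$, and $\lambda\mapsto u(\lambda)$ is a decreasing bijection from $\R$ to $(0,1)$. For $\lambda\le0$ this constant is the only maximiser. For $\lambda>0$ Theorem~\ref{thm:max}(a) applies.

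We first separate the triangle densities of the two kinds of maximiser. For $\lambda\ge64\log7$, every constant $u$ satisfies
\[
F_{0,\lambda}(u)\le F_{0,64\log7}(\tfrac18)=H(\tfrac18)-\tfrac1{24}\log7<0.3<\tfrac12\log2=F_{0,\lambda}(B_{0,1/2}).
\]
A constant maximiser therefore has $\lambda<64\log7$, hence $u>\frac18$ and $T_2>0.0019$. A non-constant maximiser has $b<\frac12$, by \eqref{EL2}. Lemma~\ref{lem:apriori} and \eqref{qz} then give $\lambda>40$ and $q<2\eee^{-5}$, so that $T_2=\frac14b^3q(3+q^2)<0.0013$.

If $h$ and $h'$ are maximisers at $\lambda<\lambda'$ respectively, then adding the two optimality inequalities gives $T_2(h')\le T_2(h)$. So a non-constant maximiser never occurs at a smaller $\lambda$ than a constant one. Consequently there is a $\lambda_*\in[40,64\log7]$ such that the unique maximiser is constant for $\lambda<\lambda_*$ and non-constant for $\lambda>\lambda_*$. Taking limits shows that both kinds occur at $\lambda_*$. Call their triangle densities $\tau_+$ and $\tau_-$ respectively. Then $0<\tau_-<\tau_+<\frac18$.

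As $\lambda$ runs through $(-\infty,\lambda_*]$, the constant maximiser attains exactly the values in $[\tau_+,1)$. On $[\lambda_*,\infty)$ the non-constant maximiser is unique, so by compactness it depends continuously on $\lambda$. Its triangle density is positive and non-increasing. It tends to zero, because $0\le\Psi(0,\lambda)\le\log2-\frac13\lambda T_2$. So it attains exactly the values in $(0,\tau_-]$, and Theorem~\ref{thm:var} gives the claim. \qed

\subsection{Proof of (II)(a) and (II)(b) ($T_2^*\ge T_1^{*3}$)}

The constant $p$ is the maximiser for $\lambda=0$ and $\alpha=\logit p$, which gives (a). A graphon with $T_2>T_1^3$ is non-constant, so it is not a maximiser for $\lambda\le0$. For $\lambda>0$ it is beaten by the constant with the same edge density. This gives (b). \qed

\subsection{Proof of (II)(c) ($T_2^*<T_1^{*3}$ and $T_1^*\le\frac12$)}

A maximiser with densities $(T_1^*,T_2^*)$ is non-constant, so it has $\lambda>0$. By Proposition~\ref{prop:comp}, such a maximiser exists if and only if $\Gamma(T_1^*,T_2^*)\ge0$, and it then equals $B_{a,b}$ with $a,b\in(0,1)$. \qed

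\subsection{Proof of (II)(d) (bounds on the region of equivalence)}

Write $(p,t)=(T_1^*,T_2^*)$ and $r=\mu/p$, so that $t/p^3=1-r^3$. If $t\ge0.154p^3$, then $r<\frac{35}{37}$, and $\Gamma<0$ by Lemma~\ref{lem:apriori}.

In the other direction, $t/p^3\ge1-r\ge q$. It therefore suffices to show that $\Gamma\ge0$ for all $q$ below an absolute constant. By \eqref{beta}, the minimiser of $\gamma$ is at most $p$, so we need only consider \eqref{gam} for $\xi\le(1+q)/2$.

Suppose that $\xi\le\frac1{10}$. Then $\pi(\xi)\ge0$. Both $(1-\xi/y)_+$ and $(1-by)^{-1}$ are non-decreasing in $y$, and the first has integral $1-\xi+\xi\log\xi>\frac12$ over $[0,1]$. By Chebyshev's integral inequality, the first term of \eqref{gam} dominates the second. So $\gamma(\xi b)\ge0$.

Suppose that $\frac1{10}\le\xi\le(1+q)/2$. Treating $y\le\frac12$ and $y\ge\frac12$ separately, we find $(1-\xi/y)_+-\frac12\ge-(1-y+q)$. Since $b\le1/(1+q)$, we also have $1-by\ge(1-y+q)/(1+q)$. So the first two terms of \eqref{gam} add up to at least $-2$. Finally, $\pi(\xi)\ge10^{-3}-\frac32q^2$ and $z\ge\frac12\log(1/q)$, so the third term exceeds $2$ once $q$ is small enough. \qed

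\subsection{Proof of Corollary~\ref{cor:typ}}

(a) Let $B$ be the maximiser that attains $\vec T^*$. Any graphon $h$ with $\vec T(h)=\vec T^*$ and $H(h)\ge H(B)$ is a maximiser for the same parameter, and hence equals $B$. By compactness and Theorem~\ref{thm:LDP}, the number of graphs that meet the constraint and lie outside a given neighbourhood of $B$ is at most $\exp(\frac12n^2[H(B)-\epsilon])$ for some $\epsilon>0$ and large $n$. By Lemma~\ref{lem:count} this is a vanishing fraction of $\Omega_n$.

(b) The tuning parameters are bounded. Along a subsequence on which they converge, to $\lambda$ say, Theorems~\ref{thm:LDP} and~\ref{thm:CD}(a) show that $\Pcan$ concentrates near the maximisers of $F_{0,\lambda}$. The mean of $T_2$ tends to $T_2^*\in(\tau_-,\tau_+)$. This forces $\lambda=\lambda_*$ and determines the two weights. \qed

\appendix

\section{Appendix}\label{app}

The lower bound in Theorem~\ref{thm:LDP} concerns open sets. Here we extend it to exact constraints in the cases we need.

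\begin{lemma}\label{lem:count}
Let $a,b\in(0,1)$, and let $(p,t)$ be the edge and triangle densities of $B_{a,b}$. Let $E_n,\Delta_n$ be integers with $2E_n/n^2\to p$ and $6\Delta_n/n^3\to t$. Then the number of graphs in $\cG_n$ with exactly $E_n$ edges and $\Delta_n$ triangles is at least $\exp(\frac12n^2[H(B_{a,b})-o(1)])$.
\end{lemma}

\begin{proof}
We claim that, for $k\ge3$, every integer pair $(E,\Delta)\in[4k^2,5k^2]\times[0,k^3]$ gives the numbers of edges and triangles of some graph on $7k+2$ vertices. Write $\Delta=lk^2+ik+j$ with $0\le l\le k$ and $0\le i,j<k$. Start from the complete bipartite graph $K_{k,k}$ and $k+2$ isolated vertices. Join $l$ of these vertices to all of $K_{k,k}$. Join another to $i$ vertices on the left and $k$ on the right, and another to $j$ vertices on the left and one on the right. This creates exactly $\Delta$ triangles and uses between $k^2$ and $4k^2$ edges. Place the missing edges in a bipartite graph on $2k+2k$ further vertices. This proves the claim.

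Fix a small $\epsilon>0$, and put $k=\lfloor\epsilon n\rfloor$ and $n'=n-7k-2$. Consider the graphs in $\cG_{n'}$ whose densities lie in a sufficiently small fixed neighbourhood of
\[
(p_\epsilon,t_\epsilon)=\Big(\frac{p-9\epsilon^2}{(1-7\epsilon)^2},\ \frac{t-3\epsilon^3}{(1-7\epsilon)^3}\Big).
\]
For large $n$, each of them falls short of $(E_n,\Delta_n)$ by a pair in $[4k^2,5k^2]\times[0,k^3]$. By the claim, it extends by a disjoint union to a graph in $\cG_n$ with exactly the required counts.

By \eqref{Bab}, with $\mu$ the real cube root of $p_\epsilon^3-t_\epsilon$, the pair $(p_\epsilon,t_\epsilon)$ gives the densities of a graphon $B_{a_\epsilon,b_\epsilon}$, and $(a_\epsilon,b_\epsilon)\to(a,b)$ as $\epsilon\downarrow0$. By Theorem~\ref{thm:LDP}, the number of graphs considered is at least $\exp(\frac12n'^2[H(B_{a_\epsilon,b_\epsilon})-o(1)])$. Let $n\to\infty$, and then $\epsilon\downarrow0$.
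\end{proof}

\end{document}
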